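\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}

\newtheorem{ithm}[subsection]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{para}[equation]{}

\def\O{\mathcal O}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\K{\mathcal K}
\def\Q{\mathcal Q}
\def\I{\mathcal I}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\N{\mathcal N}
\def\cL{\mathcal L}
\def\DD{\mathbb D}
\def\PP{\mathbb P}
\def\Z{\mathbb Z}
\def\H{\mathbf H}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\Gal{\operatorname{Gal}}
\def\Spd{\operatorname{Spd}}
\def\Spa{\operatorname{Spa}}
\def\Gr{\operatorname{Gr}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\gr{\operatorname{gr}}
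\def\rk{\operatorname{rk}}
\def\im{\operatorname{im}}
\def\dv{\operatorname{div}}

\begin{document}
\title[Connected components of spaces of modifications]{Connected components of spaces of modifications between arbitrary vector bundles on the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given two vector bundles of the same rank on the Fargues--Fontaine curve and an effective divisor, we compute the connected components of the space of maps between the bundles whose determinant has that divisor. These are the infinite level moduli spaces of local shtukas for $\GL_n$ attached to two arbitrary $\sigma$-conjugacy classes, with a bound of the form $(d,0,\dots,0)$ at each of finitely many legs. We also find the connected components of all Newton strata in the corresponding Schubert varieties.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

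Let $E$ be a non-archimedean local field with uniformizer $\pi$ and residue field $\mathbb F_q$ of characteristic $p$, and let $k$ be an algebraic closure of $\mathbb F_q$. Fix a complete algebraically closed non-archimedean field $C$ over $k$, and let $X=X_C$ be the Fargues--Fontaine curve. Every vector bundle $\V$ on $X$ is a direct sum of semistable bundles $\V^\lambda$ of slopes $\lambda\in\mathbb Q$, and we always fix such a decomposition. We write $\lambda_1(\V)\geq\dots\geq\lambda_n(\V)$ for the slopes, where $\lambda$ is repeated $\rk\V^\lambda$ times. For $u\in\mathbb R$ we put $r_\V(u)=\rk \V^{>u}$.

Let $\E'$ and $\E$ be bundles of rank $n$, and $D$ an effective divisor on $X$ of degree $d=\deg\E-\deg\E'$. We study the diamond
\[
M_D(\E',\E)=\{f:\E'\to\E\mid \dv(\det f)=D\}
\]
over $C$. If $D=d\cdot\infty$, this is the moduli space of local shtukas at infinite level attached to $\GL_n$, to the classes $b',b\in B(\GL_n)$ of the two bundles, and to the bound $\mu=(d,0,\dots,0)$; see \cite{FS}, \cite{Im}. For $\E'=\O^n$ and $\E=\O(1/n)$ it is the Lubin--Tate tower. General divisors correspond to several legs, or to Weil restrictions of $\GL_n$. Inner forms of these groups give the same spaces, by \cite[III.4]{FS}. For $n=2$ every bound has the above form up to a central twist.

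Connected components of moduli spaces of local shtukas have been studied extensively when one of the two bundles is trivial. The Lubin--Tate tower was treated by de Jong \cite{dJ} and Strauch \cite{St}, unramified Rapoport--Zink towers by Chen \cite{Ch}, and more general groups by Gleason \cite{Gl} and Gleason--Lim--Xu \cite{GLX}. In the Hodge--Newton irreducible case these results say that the determinant is the only invariant. When neither bundle is semistable, there is no longer an \'etale local system to work with. It is known when one bundle embeds into another \cite{Ho}, and that the space is parabolically induced under a Hodge--Newton condition \cite{GI}, \cite{Wu}. We know of no determination of the components in the literature.

In this paper we compute $\pi_0(M_D(\E',\E))$ for all $\E'$, $\E$ and $D$. Any map $f$ is uniquely a sum $\gr(f)+f_+$, where $\gr(f)$ preserves slopes and $f_+$ raises them. The first summand lies in the finite dimensional $E$-vector space
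\[
\Hom^0(\E',\E)=\bigoplus_\lambda\Hom(\E'^\lambda,\E^\lambda).
\]
The second lies in a connected Banach--Colmez space, which we denote by $\Hom^+(\E',\E)$. We call the pair $(\E',\E)$ \emph{increasing} if $\lambda_i(\E')<\lambda_i(\E)$ for all $i$, and \emph{irreducible} if moreover $n\ge 1$ and
\[
\lambda_i(\E')<\lambda_{i+1}(\E)\qquad\text{for }1\leq i<n.
\]

\begin{ithm}\label{thmA}
Suppose that $(\E',\E)$ is irreducible, and let $s$ be any non-zero section of $\det\E\otimes(\det\E')^{-1}$ on $X$. Then the fibre
\[
M^+_s(\E',\E)=\{f\in\Hom^+(\E',\E)\mid\det f=s\}
\]
is non-empty and connected.
\end{ithm}

An increasing pair splits into irreducible pairs, its \emph{blocks}, if one cuts the two sequences of slopes after each $i$ with $\lambda_i(\E')\geq\lambda_{i+1}(\E)$. For an arbitrary pair, call $\gamma\in\Hom^0(\E',\E)$ \emph{admissible} if $(\ker\gamma,\operatorname{coker}\gamma)$ is increasing. In that case let $(\K_j,\Q_j)$, $1\le j\le r$, be the blocks of this pair. Let $\Sigma_{\gamma,D}$ be the set of tuples $(s_1,\dots,s_r)$, where $s_j$ is a non-zero section of $\det\Q_j\otimes(\det\K_j)^{-1}$ on $X$ and $\sum_j\dv s_j=D$. This is a finite, non-empty union of $(E^\times)^r$-torsors.

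\begin{ithm}\label{thmB}
For arbitrary $\E'$, $\E$ and $D$ there is a bijection
\[
\pi_0(M_D(\E',\E))\;\cong\coprod_{\gamma\ \mathrm{admissible}}\Sigma_{\gamma,D}.
\]
It sends $f$ to $\gamma=\gr(f)$, together with the determinants of the diagonal blocks of the Schur complement of $f$ defined in \ref{schur}.
\end{ithm}

In particular $\Aut(\E')\times\Aut(\E)$ need not act transitively on the components, even for $n=2$ and one leg (Example \ref{ex1}).

Now let $\Gr_D(\E)$ be the space of subsheaves $\F\subset\E$ of rank $n$ with $\det\F=(\det\E)(-D)$. It is a product of Schubert varieties in $B^+_{\mathrm{dR}}$-Grassmannians, and is $\PP^{n-1}$ when $d=1$. Let $\Gr_D^{\E'}(\E)$ be the Newton stratum on which $\F\cong\E'$. It is empty unless $r_{\E'}\leq r_\E$, so assume this inequality. Let $\Lambda_1>\dots>\Lambda_m$ be the maximal intervals on which $r_{\E'}<r_\E$, and let $\Delta_D$ be the finite set of decompositions $D=D_1+\dots+D_m$ into effective divisors with
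\[
\deg D_j=\int_{\Lambda_j}(r_\E-r_{\E'})\,du.
\]
Call a slope $\lambda$, with denominator $h_\lambda$, \emph{rigid} if
\[
0<\rk\E'^\lambda<\rk\E^\lambda\qquad\text{and}\qquad r_\E(\lambda)-r_{\E'}(\lambda)<h_\lambda .
\]
For such $\lambda$ let $P_\lambda$ be the profinite set of direct summands of $\E^\lambda$ isomorphic to $\E'^\lambda$. It is a Grassmannian over the division algebra $\operatorname{End}\O(\lambda)$.

\begin{ithm}\label{thmC}
If $r_{\E'}\leq r_\E$, there is an $\Aut(\E)$-equivariant bijection
\[
\pi_0(\Gr_D^{\E'}(\E))\;\cong\;\Delta_D\times\prod_{\lambda\ \mathrm{rigid}}P_\lambda .
\]
In particular, if $D$ is supported at one point, then $\Aut(\E)$ permutes the connected components of every Newton stratum transitively.
\end{ithm}

Connectedness of the admissible locus, where $\E'$ is semistable, is a theorem of Gleason and Louren\c co \cite{GL} for all reductive groups and bounds over $\mathbb Q_p$. For our bounds, Theorem \ref{thmC} covers all the other strata. It shows that a stratum can have uncountably many components without any Hodge--Newton decomposition (Example \ref{ex2}).

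We do not treat other bounds when $n\geq3$, or groups of other types. Our argument uses that $M_D(\E',\E)$ is locally cut out of a Banach--Colmez space by $d$ equations. It does not use any of the earlier results on connected components mentioned above.

Here is an outline of the paper. In Section \ref{secdim} we show that every open subset of a fibre of the determinant has at least the expected dimension, and that maps factoring through certain intermediate bundles form smaller subsets. This way of counting dimensions comes from \cite{BFH} and \cite{Ho}. We also deduce Theorem \ref{thmB} from Theorem \ref{thmA} there. In Section \ref{secss} we prove Theorem \ref{thmA} for two semistable bundles, starting from the leading term of the determinant in explicit coordinates. For the Lubin--Tate tower such coordinates were used by Weinstein \cite{We}. In Section \ref{secred} we pass to the general case by induction on the rank. Reducing to the basic case along the unipotent radical of a parabolic is a technique from the theory of affine Deligne--Lusztig varieties, compare \cite[\S3.4]{CKV}. Theorem \ref{thmC} is proved in Section \ref{secN}.

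\section{Dimensions in Banach--Colmez spaces}\label{secdim}

\subsection{Recollections}

\begin{para}
By a \emph{field over $C$} we mean a complete algebraically closed extension $C'$ with an absolute value extending that of $C$. A $C'$-point is a map from $\Spa(C',\O_{C'})$. As $C$ is arbitrary, everything we prove may be applied over any such $C'$.

Connectedness of a diamond $Y$ refers to the topological space $|Y|$. A surjection of v-sheaves induces a quotient map of topological spaces \cite[Proposition 12.9]{Sc2}.
\end{para}

\begin{lemma}\label{fib}
Let $Y\to Z$ be a map of locally spatial diamonds over $C$ such that $|Y|\to|Z|$ is a quotient map. If $Z$ is connected, and the fibre over each $C'$-point is connected, then $Y$ is connected.
\end{lemma}
\begin{proof}
An open and closed subset of $|Y|$ contains a point if and only if it contains its rank one generization. Hence it is a union of fibres of $|Y|\to |Z|$, and its image is open and closed.
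\end{proof}

\begin{para}\label{facts}
For a bundle $\V$ let $\H(\V)$ be the sheaf $S\mapsto H^0(X_S,\V)$. We use the following facts from \cite[II.2]{FS}.
\begin{enumerate}
\item Every bundle on $X$ comes from an isocrystal over $k$. Thus $\H(\V)$ is defined on all perfectoid spaces over $k$. Over $C$ it is a separated, locally spatial diamond.
\item One has $\H(\O)=\underline E$, $H^1(X,\O)=0$, and $\H(\O(\lambda))=0$ for $\lambda<0$. For $\lambda>0$ and affinoid $S$ one has $H^1(X_S,\O(\lambda))=0$.
\item The map $T\mapsto\sum_{m\in\Z}\pi^{-m}[T^{q^m}]$ identifies topologically nilpotent functions on $S$ with sections of $\O(1)$ on $X_S$. So over $k$ we have $\H(\O(1))\smallsetminus\{0\}=\Spd K$, where $K=k(\!(t^{1/p^\infty})\!)$.
\item Each closed point $x$ of $X$ is the divisor of a section $t_x$ of $\O(1)$. For $S$ over $C$, the divisor of $t_x$ on $X_S$ is an untilt $S^x$ of $S$.
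\item The semistable locus of a family of bundles is open. A family with constant Harder--Narasimhan polygon is v-locally constant.
\end{enumerate}
The loci where a map of bundles is fibrewise injective, or surjective, are open and stable under specialization, cf.~\cite[\S3.3]{BFH}. The semistable locus is also stable under specialization. If $\V\neq 0$ is semistable, then $\Aut(\V)$ is the unit group of a central simple $E$-algebra, and $\det:\Aut(\V)\to E^\times$ is the reduced norm. It is open and surjective.
\end{para}

\begin{para}\label{cover}
Let $\DD^N$ be the open perfectoid unit polydisc over $C$. If $\V$ has positive slopes and degree $N$, there is a surjection
\[
\DD^N\longrightarrow\H(\V)
\]
which is the quotient by a finite dimensional $E$-vector space, and is surjective on $C'$-points for every $C'$. Indeed, after replacing $E$ by an unramified extension we may assume $\V=\O(N)$. Two sections of $\O(1)$ without common zero then give an exact sequence $0\to\O^{N-1}\to\O(1)^N\to\O(N)\to0$. In particular $\H(\V)$ is connected.

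Since $C$ has characteristic $p$, a perfectoid polydisc has the same Berkovich space as the usual polydisc with the same coordinates.
\end{para}

\subsection{Generic points}

\begin{para}
For a field $C'$ over $C$ put
\[
\tau(C'/C)=\operatorname{trdeg}(\widetilde{C}'/\widetilde C)+\dim_{\mathbb Q}(|C'^\times|/|C^\times|),
\]
where the tilde denotes the residue field. This number is additive in towers. For $y\in\DD^N(C')$ let $C(y)\subset C'$ be the smallest field over $C$ containing the coordinates of $y$, and put $\dim(y/C)=\tau(C(y)/C)$. Abhyankar's inequality gives $\dim(y/C)\leq N$. We call $y$ \emph{generic} over $C$ if equality holds. The Gauss point of any polydisc of positive radius is generic. We use the same terms for projective space over an untilt of $C$, noting that tilting preserves $\tau$.

Let $\V$ be a bundle on $X$ and $v\in H^0(X_{C'},\V)$. Choose a lift $y\in\DD^N(C')$ of the component of $v$ in $\V^{>0}$, where $N=\deg\V^{>0}$. By \ref{cover}, $C(v):=C(y)$ is the smallest field over $C$ over which $v$ is defined. We put $\dim(v/C)=\dim(y/C)$, and call $v$ generic if $y$ is. For a pair of sections we have
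\[
\dim((v,w)/C)=\dim(v/C)+\dim(w/C(v)).
\]
\end{para}

\begin{lemma}\label{gen}
Let $x$ be a closed point of $X$. A non-zero function $h$ on the untilt $(\DD^N)^x$ does not vanish at any generic point.
\end{lemma}
\begin{proof}
Let $y\in\DD^N(C')$ be generic. It defines a valuation on $C(T_1,\dots,T_N)$. Choose rational functions $g_1,\dots,g_N$ such that at $y$ the first $e$ have algebraically independent residues, and the others have absolute values which are independent modulo $|C^\times|$. Every point $y'$ with $|g_i(y')-g_i(y)|<|g_i(y)|$ for all $i$ induces the same valuation on $C(g_1,\dots,g_N)$ as $y$ does. This valuation has only finitely many extensions to $C(T_1,\dots,T_N)$. They are distinguished by the absolute values of finitely many functions, and these are constant near $y$. So all points of a small polydisc around $y$ in $\DD^N_{C'}$ have the same image in the Berkovich space of $\DD^N$.

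If $h(y)=0$, then $h$ therefore vanishes on this small polydisc. Expand $h$ in the $p$-power roots of the functions $(T_i-y_i)^\sharp$. The supremum norm on the small polydisc is the corresponding Gauss norm, so all coefficients vanish and $h=0$.
\end{proof}

\begin{lemma}\label{open}
Let $U$ be an open subset of $\DD^N$, or of projective space over an untilt of $C$, which is stable under specialization. Suppose that for every field $C'$ over $C$, the set $U_{C'}$ contains all points generic over $C'$. Then $U$ is connected.
\end{lemma}
\begin{proof}
The open and closed subsets of $U$ are those of the corresponding Berkovich space. Two given points of the latter lift to rational points over some $C'$. In $\DD^N_{C'}$, join each of them to the Gauss point of a polydisc containing both, by the path formed by the Gauss points of concentric polydiscs. These paths lie in $U_{C'}$. In projective space, join each of them in the same way to the common Gauss point of the standard unit polydiscs.
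\end{proof}

\subsection{Zero loci}

In this subsection $\cL$ is a line bundle on $X$ of degree $d$, and $s$ is a non-zero section with divisor $D=x_1+\dots+x_d$. The $x_i$ need not be distinct. We write $B$ for the closed perfectoid unit polydisc of dimension $N$ over $C$.

\begin{lemma}\label{eqns}
Let $S$ be affinoid perfectoid over $C$, and $\sigma\in H^0(X_S,\cL)$. The locus $V\subset S$ where $\sigma$ vanishes along $D$ is the set of common zeros of $d$ functions $h_i\in\O(S^{x_i})$. Over $V$ we have $\sigma=cs$ for a continuous function $c:|V|\to E$.
\end{lemma}
\begin{proof}
Let $h_1$ be the restriction of $\sigma$ to $S^{x_1}$. By \cite[Theorem 7.4, Remark 7.5]{BS}, its zero locus is an affinoid perfectoid space $S_1$, and functions on $S_1^{x_1}$ extend to $S^{x_1}$. This surjectivity is preserved by tilting and untilting. Over $S_1$ we have $\sigma=t_{x_1}\sigma_1$. Repeat the argument with $\sigma_1$ and $x_2$, and so on, extending each new function to the appropriate untilt of $S$. After $d$ steps we are left with a section of $\O$.
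\end{proof}

\begin{para}\label{approx}
Let $h\in\O(B^x)$ and $\epsilon\in|C^\times|$. By the approximation lemma \cite[Corollary 6.7]{Sc1}, there is a polynomial $g$ over $C$ in the variables $T_i^{1/p^m}$, for some $m$, such that
\[
\max(|h|,\epsilon)=\max(|g|,\epsilon)
\]
everywhere on the Berkovich space of $B$.
\end{para}

The next statement plays the role of Krull's principal ideal theorem.

\begin{prop}\label{krull}
Let $\sigma\in H^0(X_B,\cL)$ satisfy $\sigma(0)=s$. Then there is a point $y$ of $B$ with $\sigma(y)=s$ and $\dim(y/C)\geq N-d$.
\end{prop}
\begin{proof}
We may assume $N>d$. We work in the Berkovich space of $B$, which is compact Hausdorff. Let $G$ be the set of points at which some $N-d$ of the coordinates have algebraically independent residues. It is a finite union of preimages of Gauss points under coordinate projections, so it is closed.

Choose $h_i$ as in Lemma \ref{eqns}, and let $W_\epsilon$ be the connected component of $0$ in the set $\{|h_1|,\dots,|h_d|\leq\epsilon\}$. Choose approximations $g_i$ as in \ref{approx}. Then $W_\epsilon$ contains an irreducible component $Z$ through $0$ of the analytic subset $\{g_i=g_i(0)\}$ of a usual closed polydisc, and $\dim Z\geq N-d$. The reduction of $Z$ has the same dimension as $Z$, and is finite over $\mathbb A^N_{\widetilde C}$ \cite[\S6.3]{BGR}. The reduction map is surjective \cite[Proposition 2.4.4]{Be}, so $Z$ meets $G$.

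Thus the $W_\epsilon$ form a nested family of compact connected sets meeting $G$. Their intersection $W$ is connected, contains $0$, meets $G$, and lies in $V$. The function $c$ is constant on $W$, since $E$ is totally disconnected. Any point of $W\cap G$ is as required.
\end{proof}

\subsection{The dimension of spaces of modifications}

\begin{para}
For bundles $\V,\W$ of rank $n$, let $N(\V,\W)$ be the degree of the part of $\V^\vee\otimes\W$ with positive slopes. Then
\[
N(\V,\W)=\sum_{i,j}\max(\lambda_j(\W)-\lambda_i(\V),0)=\int(n-r_\V)\,r_\W\,du.
\]
If $\E'\subset\F\subset\E$ all have rank $n$, then $r_{\E'}\leq r_\F\leq r_\E$. Hence
\begin{align*}
\epsilon(\F)&:=N(\E',\E)+N(\F,\F)-N(\E',\F)-N(\F,\E)\\
&\phantom{:}=\int(r_\F-r_{\E'})(r_\E-r_\F)\,du\;\geq\;0 .
\end{align*}
\end{para}

\begin{prop}\label{upper}
Let $f:\E'\to\E$ be an injective map defined over a field over $C$. Let $\F$ be a bundle on $X_{C(f)}$ with $\im f\subset\F\subset\E$.
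\begin{enumerate}
\item We have $\dim(f/C)\leq N(\E',\E)-\epsilon(\F)$.
\item If $\dv(\det f)$ is defined over $C$, then $\dim(f/C)\leq N(\E',\E)-d-\epsilon(\F)$.
\end{enumerate}
\end{prop}
\begin{proof}
Identify $\F$ with the pullback of a bundle on $X$, and write $f=g_2g_1$ for the resulting factorization over $C(f)$. Let $v\in\Hom^+(\F,\F)$ be generic over $C(f)$, and put $f_1=(1+v)g_1$, $f_2=g_2(1+v)^{-1}$. Then $f=f_2f_1$, so $C(f_1,f_2)$ contains $C(f)$. The rational map $f_1g_1^{-1}$ is therefore defined over $C(f_1,f_2)$. It has no poles, because its base change $1+v$ has none. Thus $C(f_1,f_2)=C(f)(v)$, and
\begin{equation}\label{add}
\dim(f/C)+N(\F,\F)=\dim(f_1/C)+\dim(f_2/C(f_1)).
\end{equation}
The right hand side is at most $N(\E',\F)+N(\F,\E)$, which proves (1).

In the situation of (2), the divisors of $\det f_1$ and $\det f_2$ are also defined over $C$. By \eqref{add} it is then enough to prove the bound $\dim(f/C)\leq N(\E',\E)-d$ for all pairs of bundles and all $C$. This is clear for $d=0$. For $d\geq2$ it follows by induction from \eqref{add}, applied with $\F$ of colength one in $\E$.

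Let $d=1$ and $\dv(\det f)=x$. The coset $\gr(f)+\Hom^+(\E',\E)$ is defined over $k$. The locus in it where $\det\neq0$ is non-empty and maps to $\Spd K$. Its fibre over any $C$-point of $\Spd K$ is therefore non-empty. In other words, every non-zero section of $\O(1)$ on $X$ is the determinant of some point of the coset. So the value of $\det$ at $x$ is not identically zero on the coset. By Lemma \ref{gen}, $f$ is not generic.
\end{proof}

\begin{cor}\label{dense}
Every non-empty open subset of $M_s^+(\E',\E)$ contains the image of a point $f$, defined over a field $C'$, with the following property: $\epsilon(\F)=0$ for every bundle $\F$ on $X_{C'}$ with $\im f\subset\F\subset\E$.
\end{cor}
\begin{proof}
After enlarging $C$, the open subset has a rational point. Lift it to $\DD^N$, where $N=N(\E',\E)$, and apply Proposition \ref{krull} to the determinant on a small polydisc around the lift. This gives a point $f$ of the open subset with $\dim(f/C)\geq N-d$. Take $C'=C(f)$ and use Proposition \ref{upper}(2).
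\end{proof}

\subsection{Reduction to irreducible pairs}

\begin{lemma}\label{nonzero}
The determinant is not identically zero on $\Hom^+(\E',\E)$ if and only if $(\E',\E)$ is increasing. In that case every generic point of $\Hom^+(\E',\E)$ is injective.
\end{lemma}
\begin{proof}
An element of $\Hom^+(\E',\E)$ maps $\E'^{\geq u}$ into $\E^{>u}$. If it is injective, comparing ranks for $u=\lambda_i(\E')$ gives $\lambda_i(\E')<\lambda_i(\E)$.

Conversely, suppose that these inequalities hold. In bases adapted to the slopes, the generic fibre of $(\E'^\vee\otimes\E)^{>0}$ contains the identity matrix. The global sections of a bundle with positive slopes span its generic fibre. To see this, write $\O(a/h)$ as the direct image of $\O(a)$ under the unramified extension $E_h/E$, and consider the $E_h$-multiples of one non-zero section. Since $E$ is infinite, the global sections are then Zariski dense in the generic fibre, and one of them has non-zero determinant. The last assertion follows from Lemma \ref{gen}, applied at a point $x$ where this determinant does not vanish.
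\end{proof}

\begin{para}\label{schur}
For each $\gamma\in\Hom^0(\E',\E)$ choose graded decompositions $\E'=\I'\oplus\K$ and $\E=\I\oplus\Q$ with $\K=\ker\gamma$ and $\I=\im\gamma$. A map with $\gr(f)=\gamma$ has the form
\[
f=\begin{pmatrix}a&b\\c&e\end{pmatrix},
\]
where $a-\gamma$, $b$, $c$ and $e$ raise slopes. In particular $a$ is invertible. The \emph{Schur complement} of $f$ is
\[
g=e-ca^{-1}b\in\Hom^+(\K,\Q).
\]
Its determinant has the same divisor as that of $f$. The coordinates $(a-\gamma,b,c,g)$ identify $\gamma+\Hom^+(\E',\E)$ with the product of $\Hom^+(\K,\Q)$ and a connected Banach--Colmez space.

Suppose that $(\K,\Q)$ is increasing and $\lambda_i(\K)\geq\lambda_{i+1}(\Q)$. Then
\[
\lambda_i(\Q)>\lambda_i(\K)\geq\lambda_{i+1}(\Q)>\lambda_{i+1}(\K).
\]
So both Harder--Narasimhan filtrations have a step of rank $i$, and $g$ maps one into the other. Hence $g$ is block triangular, with diagonal entries $g_j\in\Hom^+(\K_j,\Q_j)$. The remaining entries range freely over a connected Banach--Colmez space. We put $s_j(f)=\det g_j$.
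\end{para}

\begin{proof}[Proof that Theorem \ref{thmA} implies Theorem \ref{thmB}]
The map $\gr$ is continuous with totally disconnected target, so it is constant on components. By Lemma \ref{nonzero} it takes admissible values on $M_D(\E',\E)$.

Fix an admissible $\gamma$. The fibre over $\gamma$ is the disjoint union of finitely many closed subsets, according to the divisors of the $s_j(f)$. On each of them $(s_j(f))_j$ is a continuous map to an $(E^\times)^r$-torsor, and is therefore constant on components. By \ref{schur}, the locus with given invariants $(s_j)\in\Sigma_{\gamma,D}$ is the product of $\prod_jM^+_{s_j}(\K_j,\Q_j)$ and a connected Banach--Colmez space. It is non-empty and connected by Theorem \ref{thmA} and Lemma \ref{fib}.
\end{proof}

\begin{ex}\label{ex1}
Take $\E'=\O\oplus\O(-1)$, $\E=\O(1)\oplus\O$ and $D=2\cdot\infty$. Then $\Hom^0(\E',\E)=E$, and every $\gamma$ is admissible. There is one block if $\gamma\neq0$, and there are two if $\gamma=0$. The group $\Aut(\E')\times\Aut(\E)$ has two orbits on the set of components.
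\end{ex}

\section{The semistable case}\label{secss}

In this section we prove Theorem \ref{thmA} when $\E'$ and $\E$ are semistable. Irreducibility then means $d\geq1$. The theorem is trivial for $n=1$, so we assume $n\geq2$.

\subsection{The semistable case in degree one}

Let $d=1$, and let $x$ be the divisor of $s$. We first prove three lemmas.

\begin{para}
Let $\breve E$ be the completed maximal unramified extension of $E$. For $a\in\Z$ let $V_a$ be the isocrystal over $\breve E$ spanned by vectors $e_i$, $i\in\Z$, with $e_{i+n}=\pi e_i$ and $\varphi(e_i)=e_{i-a}$. It gives the semistable bundle of rank $n$ and degree $a$. Let $\E'$ and $\E$ correspond to $V_a$ and $V_{a+1}$.

For $l\in\Z/n\Z$ let $u_l:V_a\to V_{a+1}$ be the linear map which fixes $e_i$ for $i\equiv l$ and kills the other $e_i$. Then $\varphi^m(u_l)$ sends $e_i$ to $e_{i-m}$ if $i+ma\equiv l$, and to $0$ otherwise. The $\varphi^m(u_l)$ with $0\leq m<n$ form a basis of $\Hom(V_a,V_{a+1})$, and $\varphi^n(u_l)=\pi^{-1}u_l$. Apply \ref{facts}(3) to the unramified extension of degree $n$. It shows that maps $f:\E'\to\E$ correspond to tuples $(T_l)_{l\in\Z/n\Z}$ of topologically nilpotent functions, by
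\begin{equation}\label{coord}
f(e_i)=\sum_{m\in\Z}[T_{i+ma}^{q^m}]\,e_{i-m}.
\end{equation}
In the bases $e_1,\dots,e_n$ we have $\varphi(\det f)=\pm\pi\det f$. So for a suitable constant $c\in\O_{\breve E}^\times$, with residue $\bar c\in k^\times$, we can write
\[
c\det f=\sum_{m\in\Z}\pi^{-m}[\delta^{q^m}]
\]
for a function $\delta$ of $T_1,\dots,T_n$.
\end{para}

\begin{lemma}\label{lead}
Let $T_1,\dots,T_n$ lie in a perfectoid field over $k$ with valuation $v$, and suppose that $v(T_l)=1$ for all $l$. Then $v(\delta-\bar c\,T_1\cdots T_n)>n$.
\end{lemma}
\begin{proof}
For $w>0$ let $v_w$ be the Gauss valuation, given by $v_w(\sum\pi^m[z_m])=\min_m(v(z_m)+mw)$. By \eqref{coord}, $\det f$ is a convergent sum of terms
\[
\pm\,\pi^{-(m_1+\dots+m_n)/n}\Big[\prod_{i=1}^nT_{i+m_ia}^{q^{m_i}}\Big],
\]
indexed by the tuples $(m_i)$ for which the $i-m_i$ are distinct modulo $n$. Such a term has valuation $\sum_i(q^{m_i}-wm_i/n)$.

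Suppose that $1-q^{-1}<w/n<q-1$. Then the convex function $m\mapsto q^m-wm/n$ on $\Z$ has its only minimum at $m=0$. Hence
\[
v_w(c\det f-[\bar c\,T_1\cdots T_n])>n.
\]
In particular $\min_m(q^mv(\delta)-mw)=n$ for all $w$ in an open interval, so this minimum is attained only at $m=0$. Thus $v_w([\delta]-[\bar c\,T_1\cdots T_n])>n$. The lemma follows on reducing modulo $\pi$.
\end{proof}

\begin{lemma}\label{omega}
The open subset $\Omega\subset\Gr_x(\E)=\PP^{n-1}$ where the subsheaf $\F$ is semistable is connected.
\end{lemma}
\begin{proof}
For $p$-adic $E$ this is a special case of \cite{GL}, but it also follows quickly from Section \ref{secdim}. By Lemma \ref{open} it suffices to show that $\F$ is semistable at every generic point $y$. Identify $\F$ over $C(y)$ with the pullback of a bundle on $X$. Compose its inclusion into $\E$ with $1+v$, where $v\in\Hom^+(\F,\F)$ is generic over $C(y)$. As in the proof of Proposition \ref{upper}, the composite has dimension $n-1+N(\F,\F)$ over $C$. Part (2) of that proposition gives
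\[
n\leq N(\F,\E)-N(\F,\F)=n-\int r_\F(r_\E-r_\F)\,du.
\]
Since $r_\E$ takes only the values $0$ and $n$, the same must be true of $r_\F$.
\end{proof}

\begin{lemma}\label{group}
The group $J^1=\ker(\det:\Aut(\E')\to E^\times)$ has no continuous character of order $p$.
\end{lemma}
\begin{proof}
We have $J^1=\SL_m(A)$ for a central division algebra $A$ over $E$. For $m\geq2$ this group is perfect. For $m=1$ the assertion is due to Riehm \cite{Ri}; we recall the reason.

Let $\Pi$ be a uniformizer of $A$ normalizing the Teichm\"uller elements, and $\theta$ the generator of $\Gal(\mathbb F_{q^n}/\mathbb F_q)$ that it induces. Put $J_i=J^1\cap(1+\Pi^i\O_A)$. The index of $J_1$ is prime to $p$, so it suffices to see that each $J_i/J_{i+1}$, $i\geq1$, consists of classes of commutators.

If $n\nmid i$, this quotient is $\mathbb F_{q^n}$, and a Teichm\"uller element $\zeta$ of norm one acts on it by $\zeta/\theta^i(\zeta)$. We can arrange that this is not $1$, as the elements of norm one do not lie in a proper subfield. If $n\mid i$, the quotient consists of the elements of trace zero. The commutator of classes $y\in J_1/J_2$ and $z\in J_{i-1}/J_i$ is $(\theta-1)(z\,\theta^{-1}(y))$, and every element of trace zero has this form.
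\end{proof}

\begin{prop}\label{degone}
Theorem \ref{thmA} holds for semistable bundles with $d=1$.
\end{prop}
\begin{proof}
Work over $k$, and let $Y$ be the locus $\{\delta\neq0\}$ in the space of maps $\E'\to\E$. It is a perfectoid space, open in the analytic locus of $\Spa k[\![T_1^{1/p^\infty},\dots,T_n^{1/p^\infty}]\!]$. It lies over $K$ by $t\mapsto\delta$. The space $Y\times_k\Spd C$ is non-empty and connected by Lemmas \ref{nonzero} and \ref{open}. Hence so is $Y$.

The section $s$ defines an embedding $K\to C$, and $M_s^+(\E',\E)=Y\times_K\Spd C$. In particular this space is non-empty. Connectedness is preserved by extensions of algebraically closed fields \cite[Theorem 19.5]{Sc2}, so we may assume that $C$ is the completed algebraic closure of $K$.

Suppose that $Y_C=Y\times_K\Spd C$ has an open and closed subset $W\neq\emptyset,Y_C$. For $y\in|Y|$ let $\Gamma_y$ be the largest normal subgroup of $\Gal(\overline K/K)$ which preserves the intersection of $W$ with the fibre over $y$. Over a quasi-compact open subset of $Y$, the set $W$ comes from a finite Galois extension of $K$. So $\Gamma_y$ is open and locally constant in $y$, and hence independent of $y$. It follows that $Y_{K'}$ is disconnected for some finite Galois extension $K'/K$. As $Y$ is connected, $\pi_0(Y_{K'})=\Gal(K'/K)/H$ for a proper subgroup $H$.

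The group $J^1$ acts continuously on $Y$ over $K$, and $Y_C\to\Omega$ is a $\underline{J^1}$-torsor. By Lemma \ref{omega}, $J^1$ acts transitively on $\pi_0(Y_{K'})$. This action commutes with the Galois action. Hence $H$ is normal, and $\Gal(K'/K)/H$ is isomorphic to a quotient of $J^1$ by an open subgroup.

Finite Galois groups over $K$ are solvable, so $\Gal(K'/K)/H$ has a quotient of prime order $\ell$. By Lemma \ref{group}, $\ell\neq p$. The corresponding extension is $K(t^{1/\ell})$, and it splits over $Y$. Thus $\delta$ is an $\ell$-th power in $\O(Y)$.

Now take a pseudo-uniformizer $\varpi\in C$, and evaluate at the Gauss point of the perfectoid polydisc $\{|T_l|\leq|\varpi|\}$ over $C$. The completed residue field of this point has residue field $\widetilde C(U_1,\dots,U_n)^{\mathrm{perf}}$, where $U_l$ is the class of $T_l/\varpi$. By Lemma \ref{lead}, the point maps to $Y$, and $\delta/\varpi^n$ has residue $\bar c\,U_1\cdots U_n$. This is not an $\ell$-th power, which is a contradiction.
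\end{proof}

\subsection{The semistable case in general}

\begin{prop}\label{ss}
Theorem \ref{thmA} holds whenever $\E'$ and $\E$ are semistable.
\end{prop}
\begin{proof}
We use induction on $d$, and may assume $d\geq2$. Let $\F_0$ be the semistable bundle of rank $n$ and degree $\deg\E-1$. Choose a zero $x$ of $s$ and write $s=s't_x$. The source of the composition map
\[
M^+_{s'}(\E',\F_0)\times M^+_{t_x}(\F_0,\E)\longrightarrow M^+_s(\E',\E)
\]
is non-empty and connected, by induction and Lemma \ref{fib}. It is therefore enough to show that the image is dense.

Let $f$ be as in Corollary \ref{dense}, and choose $\F\supset\im f$ with $\E/\F$ of length one and supported at $x$. Since $\epsilon(\F)=0$, the function $r_\F$ takes only the values $0$ and $n$. So $\F\cong\F_0$. As $\det:\Aut(\F_0)\to E^\times$ is surjective, we can choose the isomorphism so that $\F_0\to\E$ has determinant $t_x$. Then $f$ lies in the image.
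\end{proof}

\section{Reduction to the semistable case}\label{secred}

\subsection{A dense open subset}

\begin{para}
We prove Theorem \ref{thmA} by induction on $n$. The pair $(\E^\vee,\E'^\vee)$ is again irreducible, and transposition preserves determinants. By Proposition \ref{ss} we may therefore assume that $\E$ is not semistable.

Write $\E=\A\oplus\B$, where $\A$ is the summand of largest slope, and accordingly $f=(f_\A,f_\B)$. All slopes of $\E'$ are smaller than that of $\A$, so
\[
\Hom^+(\E',\E)=\H(\E'^\vee\otimes\A)\times\Hom^+(\E',\B).
\]
Let $U\subset\Hom^+(\E',\B)$ be the open locus of surjective maps. Let $M^\circ\subset M_s^+(\E',\E)$ be its preimage.
\end{para}

\begin{lemma}\label{positive}
Let $f:\E'\to\E$ be an injective map over a field $C'$, such that $f_\B$ is not surjective. Then there is a bundle $\F$ on $X_{C'}$ with $\im f\subset\F\subset\E$ and $\epsilon(\F)>0$.
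\end{lemma}
\begin{proof}
Take $\F=\A\oplus\im f_\B$. Let $i$ be minimal with $\lambda_i(\F)<\lambda_i(\E)$. It exists since $\deg\F<\deg\E$, and $i\geq2$ since $\A\subset\F$. By irreducibility the interval
\[
\max(\lambda_i(\F),\lambda_{i-1}(\E'))<u<\lambda_i(\E)
\]
is non-empty. On it we have $r_\E\geq i$, $r_\F=i-1$ and $r_{\E'}\leq i-2$. So $\epsilon(\F)>0$.
\end{proof}

\begin{cor}\label{U}
The subset $M^\circ$ is dense in $M_s^+(\E',\E)$, and $U$ is non-empty and connected.
\end{cor}
\begin{proof}
The first assertion follows from Corollary \ref{dense} and Lemma \ref{positive}.

For the second, let $f_\B\in\Hom^+(\E',\B)$ be generic over a field $C'$. Choose $f_\A$ generic over $C'(f_\B)$. Then $f=(f_\A,f_\B)$ is generic over $C'$, and it is injective by Lemma \ref{nonzero}. By Proposition \ref{upper}(1) and Lemma \ref{positive}, $f_\B$ is surjective. Now apply Lemma \ref{open} to the preimage of $U$ in the polydisc of \ref{cover}.
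\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

It remains to show that $M^\circ$ is non-empty and connected.

\begin{para}
The kernel of $f_\B$ is a family of bundles $\N$ over $U$, with
\[
\det\A\otimes(\det\N)^{-1}=\det\E\otimes(\det\E')^{-1}.
\]
Under this identification $\det f=\det(f_\A|_\N)$. Let $M'$ be the space of pairs $(f_\B,g)$, where $f_\B\in U$ and $g:\N\to\A$ has determinant $s$. We have maps
\[
M^\circ\longrightarrow M'\longrightarrow U.
\]
The bundle $\B^\vee\otimes\A$ has positive slopes. By \ref{facts}(2), the first map is therefore a torsor under the connected space $\H(\B^\vee\otimes\A)$.

At a $C'$-point of $U$, all slopes of $\N$ are at most $\lambda_1(\E')$, which is smaller than the slope of $\A$. So $(\N,\A)$ is an irreducible pair of rank less than $n$, and the fibre of $M'\to U$ is $M_s^+(\N,\A)$. This is non-empty and connected by induction. In view of Lemma \ref{fib} and Corollary \ref{U}, the following lemma completes the proof.
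\end{para}

\begin{lemma}
The map $|M'|\to|U|$ is a quotient map.
\end{lemma}
\begin{proof}
Write $\dv s=x_1+\dots+x_d$. Let $P\to U$ be the space of chains of bundles $\N=\N_0\subset\N_1\subset\dots\subset\N_d$, where $\N_i/\N_{i-1}$ is a line bundle on the divisor $x_i$. It is an iterated projective bundle, so $|P|\to|U|$ is open \cite[Proposition 23.11]{Sc2}. The locus $P^{\mathrm{ss}}$ where $\N_d$ is semistable is open in $P$.

Over $P^{\mathrm{ss}}$, the isomorphisms $\N_d\cong\A$ form an $\underline{\Aut(\A)}$-torsor. Those for which $\N\to\A$ has determinant $s$ form a torsor $\widetilde M$ under the kernel of the determinant. The map $\widetilde M\to U$ factors through $M'$. It is surjective on points, since the fibres of $M'\to U$ are non-empty and the cokernel of any $g$ has a filtration of the required kind. So $|\widetilde M|\to|P^{\mathrm{ss}}|\to|U|$ is a composite of quotient maps. Since it factors through $|M'|$, the lemma follows.
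\end{proof}

\section{Application to Newton strata}\label{secN}

\subsection{Deforming the graded part}

The rank of $\gr(f)$ can vary along a connected subset of a Newton stratum. To control this we need a companion to Proposition \ref{krull}, which says that zero loci of the expected dimension persist under small perturbations.

\begin{prop}\label{closure}
Let $\gamma,\beta\in\Hom^0(\E',\E)$. Every point $f$ of $M_D(\E',\E)$ with $\gr(f)=\gamma$ lies in the closure of the locus in $M_D(\E',\E)$ where $\gr$ takes one of the values $\gamma+\pi^j\beta$, $j\geq0$.
\end{prop}
\begin{proof}
We may assume that $d\geq1$ and that $f$ is a $C$-point. Put $N=N(\E',\E)$. Let $B$ be a closed polydisc around a lift of $f_+$, so small that all the corresponding points of $\gamma+\Hom^+(\E',\E)$ are injective. We identify $B$ with the unit polydisc, so that $f$ corresponds to $0$. Let $V_j\subset B$ be the locus where $\det(\gamma+\pi^j\beta+f'_+)$ vanishes along $D$, as $f'_+$ ranges over the maps given by $B$. Here $j\in\mathbb N\cup\{\infty\}$ and $\pi^\infty=0$. Since $B$ is arbitrarily small, it suffices to show that $V_j\neq\emptyset$ for all large $j$.

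Apply Lemma \ref{eqns} to the product of $B$ with the profinite set $\mathbb N\cup\{\infty\}$. It shows that $V_j$ is the zero set of functions $h_{1,j},\dots,h_{d,j}$, where $h_{i,j}\to h_{i,\infty}$ uniformly.

By Proposition \ref{upper}(2), all points of $V_\infty$ have dimension at most $N-d$. So for each set $I$ of $N-d+1$ coordinates, the projection of $V_\infty$ to these coordinates misses the Gauss point. By compactness there is a polynomial $Q_I$ in these coordinates, of Gauss norm $1$, with $|Q_I|<1$ on $V_\infty$. Again by compactness, there is an $\eta\in|C^\times|$ such that all $|Q_I|<1$ on
\[
W=\{|h_{1,\infty}|,\dots,|h_{d,\infty}|\leq\eta\}.
\]
Thus the reduction of $W$ lies in a subvariety of $\mathbb A^N_{\widetilde C}$ of dimension at most $N-d$. Choose a linear subspace $L\subset B$ of dimension $d$ through $0$, whose reduction meets this subvariety in a finite set.

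Let $j$ be so large that $|h_{i,j}-h_{i,\infty}|<\eta$ for all $i$. For $\epsilon<\eta$, choose approximations $g_i$ of the $h_{i,j}$ as in \ref{approx}. Then
\[
Z=L\cap W=L\cap\{|g_1|,\dots,|g_d|\leq\eta\}
\]
is a non-empty affinoid subdomain of a usual polydisc of dimension $d$, and it lies in finitely many residue classes. The map $(g_i)$ from $Z$ to the $d$-dimensional polydisc of radius $\eta$ is therefore finite \cite[\S6.3]{BGR}. Indeed, the coordinates of $L$ generate $\O(Z)$ over the functions on the target, and their residues satisfy monic polynomials over $\widetilde C$. For dimension reasons this map is surjective. So the $g_i$ have a common zero, at which all $|h_{i,j}|\leq\epsilon$. Letting $\epsilon\to0$ and using compactness gives $V_j\neq\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

\begin{para}\label{ranks}
A pair $(\K,\Q)$ is increasing if and only if $\rk\K^{\geq\lambda}\leq\rk\Q^{>\lambda}$ for all $\lambda$. So $\gamma=(\gamma^\lambda)_\lambda$ is admissible if and only if
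\begin{equation}\label{adm}
\rk\gamma^\lambda\geq\rk\E'^\lambda-(r_\E(\lambda)-r_{\E'}(\lambda))\qquad\text{for all }\lambda.
\end{equation}
The rank of $\gamma^\lambda$ is a multiple of $h_\lambda$. Call $\gamma$, or its image, \emph{maximal} if $\rk\gamma^\lambda=\min(\rk\E'^\lambda,\rk\E^\lambda)$ for all $\lambda$. Since $r_{\E'}\leq r_\E$, every maximal $\gamma$ is admissible. If $\lambda$ is rigid, then \eqref{adm} forces $\gamma^\lambda$ to be injective. If $0<\rk\E'^\lambda<\rk\E^\lambda$ and $\lambda$ is not rigid, then \eqref{adm} also allows $\rk\gamma^\lambda=\rk\E'^\lambda-h_\lambda$.
\end{para}

\begin{para}\label{divs}
Choose real numbers $u_0>\Lambda_1>u_1>\dots>\Lambda_m>u_m$. The bundles $\E'^{>u_j}$ and $\E^{>u_j}$ have equal ranks. For $f\in M_D(\E',\E)$, let $D_j(f)$ be the divisor of the determinant of the induced map
\[
\E'^{>u_j}/\E'^{>u_{j-1}}\longrightarrow\E^{>u_j}/\E^{>u_{j-1}}.
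\]
Then $(D_j(f))_j$ lies in $\Delta_D$, and is locally constant in $f$.

Let $\gamma=\gr(f)$, and use the notation of \ref{schur}. We have $r_\Q-r_\K=r_\E-r_{\E'}$, and forming the Schur complement commutes with passing to the parts of slope $>u_j$. It follows that the blocks of $(\K,\Q)$ fall into $m$ consecutive groups, and that $D_j(f)$ is the sum of the divisors of the $s_i(f)$ in the $j$-th group. By Theorem \ref{thmB}, every element of $\Delta_D$ therefore occurs for every admissible $\gamma$.

If $\gamma$ is maximal, each group consists of one block. Indeed, $\K$ and $\Q$ then have no slope in common. So a cut satisfies $\lambda_i(\K)>\lambda_{i+1}(\Q)$, and $r_\K=r_\Q$ between these two numbers.
\end{para}

\begin{proof}[Proof of Theorem \ref{thmC}]
By \ref{facts}(5), the map $f\mapsto\im f$ presents $\Gr_D^{\E'}(\E)$ as the quotient of $M_D(\E',\E)$ by the sheaf of automorphisms of $\E'$. The divisors $D_j(f)$ and the graded summand $\I(f)=\im\gr(f)$ are invariant under this action. By \ref{ranks} and \ref{divs} we obtain a continuous, equivariant surjection
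\[
\psi:|\Gr_D^{\E'}(\E)|\longrightarrow\Delta_D\times\prod_{\lambda\ \mathrm{rigid}}P_\lambda .
\]
The target is totally disconnected, so we have to show that each fibre of $\psi$ is connected. Fix a fibre $Z$. For a graded summand $\I\subset\E$ whose rigid components are those prescribed by $Z$, let $Z_\I\subset Z$ be the locus where $\I(f)=\I$.

Suppose that $\I$ is maximal. The graded automorphisms of $\E'$ act transitively on the set of $\gamma$ with image $\I$. The stabilizer of such a $\gamma$ contains the graded automorphisms of $\K=\ker\gamma$, and these rescale the $s_j(f)$ by arbitrary elements of $E^\times$. By \ref{divs}, the divisors of the $s_j(f)$ are fixed on $Z_\I$. So $Z_\I$ is the image of a single one of the components in Theorem \ref{thmB}, and it is connected.

Next let $\I_0\subset\I$ with $\I$ maximal, and let $\gamma$ have image $\I_0$. Choose $\beta$ which vanishes on a complement of $\ker\gamma$, and maps $\ker\gamma$ onto a complement of $\I_0$ in $\I$. Then every $\gamma+\pi^j\beta$ has image $\I$. Proposition \ref{closure} and the local constancy of the $D_j$ show that $Z_{\I_0}$ lies in the closure of $Z_\I$. Thus $Z$ is the union of the closures in $Z$ of the sets $Z_\I$ with $\I$ maximal, and these closures are connected.

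Finally, two maximal summands $\I$ and $\I_1$ occurring in $Z$ can differ only at slopes $\lambda$ which are not rigid and satisfy $0<\rk\E'^\lambda<\rk\E^\lambda$. Two subspaces of equal dimension in a vector space over a division algebra are joined by a chain in which neighbours meet in codimension one. So we may assume that $\I$ and $\I_1$ differ at a single $\lambda$, and that their intersection has corank $h_\lambda$ in each. Then $Z_{\I\cap\I_1}$ is non-empty by \ref{ranks} and \ref{divs}, and it lies in the closures of both $Z_\I$ and $Z_{\I_1}$. Hence $Z$ is connected.
\end{proof}

\begin{ex}\label{ex2}
Let $\E=\O(1)\oplus\O(1/2)^2$ and $\E'=\O(1/2)\oplus\O(1/3)$, so that $n=5$ and $d=1$. At each interior point the vertical distance between the two Harder--Narasimhan polygons lies strictly between $0$ and $1$, so there is no Hodge--Newton decomposition. Nevertheless the slope $1/2$ is rigid. The components of the Newton stratum $\Gr^{\E'}_\infty(\E)\subset\PP^4$ are parametrized by the projective line over the quaternion division algebra over $E$.
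\end{ex}

\end{document}
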